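\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{{\em #1}}
\newcommand\ip[2]{\langle#1,#2\rangle}
\newcommand\re{{\mathbb R}}
\newcommand\cH{{\mathcal H}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\de{\delta}
\newcommand\De{\Delta}
\newcommand\ep{\varepsilon}
\newcommand\la{\lambda}
\newcommand\om{\omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Harm}{Harm}

\begin{document}

\title{Optimal line packings one line short of a tight design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract: The $120$ lines of the $E_8$ root system form an optimal packing in real projective space. Linear programming does not decide whether the others can be moved apart once one line is deleted. In this paper we show that they cannot: any $119$ lines in $\re^8$ with pairwise angles at least $60^\circ$ lie in a copy of $E_8$. More generally, every tight real projective $3$-design in dimension at least three remains optimal after the deletion of a line. This solves the packing problem, with uniqueness, for $119$ lines in $\re^8$ and for $2299$ lines in $\re^{23}$.

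\tableofcontents

\section{Introduction}

The line packing problem asks for $N$ lines through the origin of $\re^d$ whose smallest angle is as large as possible. Equivalently, one seeks the least possible value $\mu(d,N)$ of the \defn{coherence}
\[
\max\{|x\cdot y| : x,y\in X,\ x\neq y\}
\]
of a set $X$ of $N$ unit vectors. The problem goes back to Fejes T\'oth~\cite{ft}, and it was studied systematically by Conway, Hardin and Sloane~\cite{chs}. Most of the solved cases rest on linear programming bounds~\cite{dgs,lev}; see~\cite{jkm} for a survey. One of these bounds says that there are at most $\binom{d+2}{3}$ lines with coherence at most $\sqrt{3/(d+4)}$. The sets attaining it are the tight projective $3$-designs. Two are known with $d\geq 3$: the $120$ lines of $E_8$, and a set of $2300$ lines in $\re^{23}$ derived from the Leech lattice.

It is natural to ask whether such a configuration stays optimal when one of its members is deleted. This happens for the vertices of the icosahedron~\cite{dan} and for its diagonals~\cite{ft}, and Jasper, King and Mixon~\cite{jkm} conjectured it for nine equiangular lines in ${\mathbb C}^3$. For codes in Hamming space, Cohn and Zhao~\cite{cz} obtained a general deletion theorem by linear programming. In projective space, however, the bound varies continuously with $N$. Levenshtein's bound gives only $\mu(8,119)^2\geq 277/1110$, which is less than $1/4$. As far as we know, neither $\mu(8,119)$ nor $\mu(23,2299)$ has been determined before.

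Two kinds of earlier results come close. Firstly, B\"or\"oczky and Glazyrin~\cite{bg} proved that the $E_8$ and Leech codes are stable. They keep the number of points fixed and relax the angle by a very small amount. Secondly, there are completion and gap theorems for nearly maximal systems of mutually unbiased bases~\cite{wei}, equiangular tight frames~\cite{fjm} and equiangular lines~\cite{comp}. In these the angles are prescribed. In the packing problem the angles are only bounded, and nothing forces a competitor to resemble the known configuration.

Our method is to construct the missing line. A set of $\binom{d+2}{3}-1$ lines lies on a cubic hypersurface $p=0$, and we show that the line on which $p$ is largest can be added to the set. The main results are:
\begin{itemize}
\item Theorem~\ref{thm:lp}, which gives two weighted linear programming bounds for a packing that is one line short of tight;
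\item Theorem~\ref{thm:peak}, which shows that the cubic $p$ has a high peak;
\item Theorem~\ref{thm:main}, which shows that for $d=8$ and for all $d\geq 23$ the packing extends to a tight design; and
\item Corollary~\ref{cor:optimal}, which gives $\mu(8,119)=1/2$ and $\mu(23,2299)=1/3$.
\end{itemize}

The paper is arranged as follows. Section~\ref{sec:cubic} collects facts about cubic forms. Section~\ref{sec:lp} proves the linear programming bounds. In Section~\ref{sec:peak} we find the peak of $p$, and in Section~\ref{sec:local} we derive two inequalities that hold there. Section~\ref{sec:completion} combines these to prove the completion theorem. Section~\ref{sec:optimal} gives the consequences for packings and lists the cases we do not settle.

\section{Cubic forms on the unit sphere}\label{sec:cubic}

Background on harmonic polynomials can be found in~\cite{dgs2}. Throughout, $d\geq 3$, integrals are taken with respect to the invariant probability measure on $S^{d-1}$, and
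\[
D:=\binom{d+2}{3},\qquad \al:=\frac{3}{d+4},\qquad \be:=1-\al,\qquad b:=\frac{\be}{\al}=\frac{d+1}{3}.
\]

We identify a form of degree $n$ with its symmetric tensor. We write $[P,Q]$ for the sum of the products of corresponding entries, and $|P|^2:=[P,P]$. The reproducing kernel of this inner product is $(x\cdot y)^n$. For a cubic form, $\tr P$ is the vector with entries $\sum_j P_{ijj}$.

Let $\cH$ be the $D$-dimensional space of cubic forms, regarded as functions on $S^{d-1}$. It contains the linear forms. We give $\cH$ the inner product
\begin{equation}\label{eqn:ip}
\ip{P}{Q}:=D\int PQ=\be\Big([P,Q]+\frac32\,\tr P\cdot\tr Q\Big),
\end{equation}
with norm $\|\cdot\|$. For operators, $\|\cdot\|$ is the Hilbert--Schmidt norm, and $PP^*$ denotes the operator $Q\mapsto\ip{P}{Q}P$. For $i<d$ we have
\begin{equation}\label{eqn:norms}
\|x_d^2x_i\|^2=\frac{\be}{2},\qquad \ip{x_d^2x_i}{x_i}=\frac b2,\qquad \|x_i\|^2=\frac{b(d+2)}{2}.
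\end{equation}
Define
\[
K(t):=\frac{t^3-\al t}{\be},\qquad f(t):=tK(t),\qquad k_z(x):=K(z\cdot x).
\]
For a unit vector $z$ we have $\tr k_z=\frac{2\al}{3\be}z$, so \eqref{eqn:ip} gives
\begin{equation}\label{eqn:rep}
\ip{k_z}{P}=P(z)\qquad (P\in\cH).
\end{equation}

Let $G_j$ be the monic Gegenbauer polynomial of degree $j$. Then $G_j(x\cdot y)$ is the reproducing kernel of the space $\Harm(j)$ of harmonic forms with respect to $[\,,]$. If $\Phi=\sum_j c_jG_j$ with all $c_j>0$, then the Hilbert space with reproducing kernel $\Phi(x\cdot y)$ consists of the functions $\sum_j q_j$, $q_j\in\Harm(j)$, with squared norm
\begin{equation}\label{eqn:rkhs}
\sum_j |q_j|^2/c_j.
\end{equation}
For $\Phi=t^n$ this is the squared tensor norm of a form of degree $n$. We will use
\begin{equation}\label{eqn:t4}
t^4=G_4+2\al G_2+\frac{3}{d(d+2)},\qquad f=\frac1\be G_4+\frac1b G_2+\frac1D .
\end{equation}

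Now let $P$ be a cubic form with $|P|=1$, and let $P_j$ be the symmetric matrix $(P_{jkl})_{k,l}$. The matrix $R:=\sum_jP_j^2=(\tr P_jP_k)_{j,k}$ is positive semidefinite with trace $1$. Denote its eigenvalues by $\la_1\geq\la_2\geq\cdots$, and put
\[
\rho:=\tr R^2,\qquad \tau:=\sum_{j,k}\tr(P_jP_kP_jP_k).
\]
The quantity $\rho$ measures how close $P$ is to a cube, much as in the product test of quantum information theory~\cite{hm}.

\begin{lemma}\label{lem:tensor}
Let $P$ be a cubic form with $|P|=1$.
\begin{itemize}
\item[(i)] $|P^2|^2=(1+9\rho)/10$.
\item[(ii)] The maximum of $P^2$ on $S^{d-1}$ is at least $\la_1-\frac13$. If $d=8$ and $P$ is harmonic, it is at least $\frac98(\la_1-\frac13)$.
\item[(iii)] If $d=8$ and $P$ is harmonic, then $\tau\leq\frac23\rho+\frac1{42}$. If moreover $r:=1-\la_1-\la_2\leq\frac29$, then $\tau\leq\rho-\frac12(1-\frac92r)^2$.
\end{itemize}
\end{lemma}

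\begin{proof}
Choose coordinates in which $R=\mathrm{diag}(\la_1,\ldots,\la_d)$.
\begin{itemize}
\item[(i)] The tensor of $P^2$ is the average of $P\otimes P$ over the $20$ ways of assigning three of the six indices to the first factor. Two of these tensors have inner product $1$ with $P\otimes P$, and the other eighteen have inner product $\rho$.

\item[(ii)] Let $h=(P_{11i})_{i>1}$, and let $T$ be the restriction of $P$ to $x_1=0$. Counting how often the index $1$ occurs in each entry gives
\[
\la_1-\tfrac13=\tfrac23P_{111}^2+|h|^2-\tfrac13|T|^2 .
\]
By Banach's theorem~\cite{ban}, the norm of a symmetric multilinear form on a Euclidean space is attained on the diagonal. Hence $P_{111}^2+|h|^2\leq\max P^2$, which proves the first claim.

If $d=8$ and $P$ is harmonic, then $\tr T=-h$. The form $U=|x|^2(h\cdot x)$ in seven variables satisfies $|U|^2=3|h|^2$ and $[T,U]=-|h|^2$. So $|T|^2\geq|h|^2/3$, and $\la_1-\frac13\leq\frac89(P_{111}^2+|h|^2)$.

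\item[(iii)] Consider the algebraic curvature tensor
\[
W_{ijkl}:=\sum_m(P_{ikm}P_{jlm}-P_{ilm}P_{jkm}).
\]
It has $|W|^2=2(\rho-\tau)$, Ricci tensor $-R$ and scalar curvature $-1$. The orthogonal decomposition of a curvature tensor~\cite[Chapter 1]{besse} gives
\[
|W|^2\geq\frac{4}{d-2}\,\rho-\frac{2}{(d-1)(d-2)}=\frac23\rho-\frac1{21},
\]
which is the first claim.

For the second, let $B_j$ be the sum of the squares of the entries of $P$ having exactly $j$ indices greater than $2$. Then $\sum_j B_j=1$ and $r=(B_1+2B_2+3B_3)/3$. Also
\[
-2W_{1212}=B_0+\tfrac13B_1-\sum_m(P_{11m}+P_{22m})^2 .
\]
For $m\leq2$ we have $P_{11m}+P_{22m}=-\sum_{i>2}P_{iim}$, so by Cauchy--Schwarz these terms contribute at most $2B_2$ to the last sum. The terms with $m>2$ contribute at most $\frac23B_1$. Therefore
\[
-2W_{1212}\geq1-\tfrac43B_1-3B_2-B_3\geq1-\tfrac92r,
\]
and the claim follows from $|W|^2\geq4W_{1212}^2$. \qedhere
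\end{itemize}
\end{proof}

\section{Weighted LP bounds}\label{sec:lp}

In this section we insert a weight into the linear programming argument of Delsarte, Goethals and Seidel~\cite{dgs}. The weight may depend on a base point, as the kernels of Bachoc and Vallentin~\cite{bv} do.

\begin{definition}
A finite set $X\subset S^{d-1}$ is an \defn{$\al$-packing} if $(x\cdot y)^2\leq\al$ for all distinct $x,y\in X$. It is \defn{tight} if $|X|=D$, and \defn{almost tight} if $|X|=D-1$.
\end{definition}

Note that $f(x\cdot y)\leq0$ for distinct points of an $\al$-packing. To such a set we attach a linear functional $\ell$ and a symmetric operator $M$ on $\cH$:
\[
\ell(\phi):=D\int\phi-\sum_{x\in X}\phi(x),\qquad M:=I-\sum_{x\in X}k_xk_x^* .
\]
We write $\ell_x$ for $\ell$ applied in the variable $x$. By \eqref{eqn:rep}, for $P,Q\in\cH$,
\begin{equation}\label{eqn:M}
\ip{P}{MQ}=\ell(PQ),\qquad \|MP\|^2=\ell_x\ell_y\big(K(x\cdot y)P(x)P(y)\big).
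\end{equation}

\begin{lemma}\label{lem:weight}
Let $w(x,y)=w(y,x)$ be a quadratic form in each of $x$ and $y$. Then
\[
\ell_x\ell_y\big(f(x\cdot y)w(x,y)\big)=\ell\big(w(x,x)\big)+\sum_{x\neq y\in X}f(x\cdot y)w(x,y).
\]
\end{lemma}

\begin{proof}
Applying \eqref{eqn:rep} to the cubic form $y\mapsto(x\cdot y)w(x,y)$ gives
\[
\ell_y\big(f(x\cdot y)w(x,y)\big)=w(x,x)-\sum_{y\in X}f(x\cdot y)w(x,y).
\]
Now apply $\ell_x$, and use the same identity on each term of the sum. Since $f(1)=1$, the terms with $x=y$ cancel.
\end{proof}

The weight $w=|x|^2|y|^2$ gives
\begin{equation}\label{eqn:dgs}
\sum_{i=1}^d\|Mx_i\|^2=D-|X|+\sum_{x\neq y\in X}f(x\cdot y).
\end{equation}
This recovers the classical bound $|X|\leq D$. If $X$ is tight, then $K(x\cdot y)=0$ for all distinct $x,y\in X$. The $k_x$ are then an orthonormal basis of $\cH$, so $M=0$ and $\ell$ vanishes on all forms of degree six. Thus tight $\al$-packings are tight projective $3$-designs, and conversely every tight projective $3$-design has $(x\cdot y)^2\in\{0,\al\}$~\cite{dgs2}.

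From now on $X$ is almost tight. Fix $p\in\cH$ with $\|p\|=1$ that vanishes on $X$, and put
\[
E:=\sum_{x\neq y\in X}K(x\cdot y)^2,\qquad u:=(\ip{p}{x_i})_{i=1}^d .
\]
The $D-1$ vectors $k_x$ lie in the $(D-1)$-dimensional space $p^\perp$. On that space $\sum_x k_xk_x^*$ has the same spectrum as the Gram matrix $(K(x\cdot y))_{x,y\in X}$. Hence
\begin{equation}\label{eqn:Delta}
M=pp^*-\De,\qquad \De p=0,\qquad \|\De\|^2=E .
\end{equation}
In particular $\sum_i\|Mx_i\|^2=|u|^2+\sum_i\|\De x_i\|^2$.

\begin{theorem}\label{thm:lp}
Let $X$ be an almost tight $\al$-packing.
\begin{itemize}
\item[(i)] $bE+\sum_{i=1}^d\|Mx_i\|^2\leq1$.
\item[(ii)] If $z$ is a unit vector and $a$ is the linear form $z\cdot x$, then
\[
\Big(1-\frac{2\al}{3}\Big)\|Ma^3\|^2\leq\frac{\al}{3}+\be\ip{Ma}{k_z}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
\begin{itemize}
\item[(i)] For $t^2\leq\al$ we have $bK(t)^2=-f(t)(\al-t^2)/\al\leq-f(t)$. Now use \eqref{eqn:dgs}.

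\item[(ii)] Take $z$ to be the last coordinate vector. Write $t=x\cdot y=m+v$, where $m=x_dy_d$ and $v=\sum_{i<d}x_iy_i$, and let
\[
w(x,y):=\frac{\al}{3}t^2-\al tm+m^2 .
\]
This weight is nonnegative because $\al^2<4\al/3$. On the diagonal it equals $\frac\al3+\be\,ak_z$, and
\[
tw=\Big(1-\frac{2\al}{3}\Big)m^3+\be m^2v+\frac{\al}{3}v^3 .
\]
Both $m^2v$ and $v^3$ are sums of products $P(x)P(y)$ with $P\in\cH$. So by \eqref{eqn:M}, the left side of the identity in Lemma~\ref{lem:weight} is at least $(1-\frac{2\al}3)\|Ma^3\|^2$. Since $\ell(1)=1$, its right side is at most $\frac\al3+\be\ip{Ma}{k_z}$. \qedhere
\end{itemize}
\end{proof}

\section{The peak of the vanishing cubic}\label{sec:peak}

Let $c$ be the maximum of $p$ on $S^{d-1}$. By \eqref{eqn:rep} we have $c\leq1$, with equality exactly when $p=k_z$ for some $z$. We will eventually prove that $c=1$. Here we obtain a first lower bound from the fact that $pp^*$ is close to the moment matrix $M$.

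Dimension eight requires an exact computation. For $x\in S^{d-1}$, let $h_x\in\Harm(3)$ be the harmonic part of $x^{\otimes3}$. For harmonic $P$, let $\Gamma(P)$ be the squared norm of the orthogonal projection of $P\otimes P$ onto the span of the tensors $h_x\otimes h_x$.

\begin{lemma}\label{lem:gamma}
Let $d=8$ and let $P$ be a harmonic cubic form with $|P|=1$. Then:
\begin{itemize}
\item[(i)] $\Gamma(P)=\frac{59}{630}+\frac{101}{90}\rho+\frac25\tau$.
\item[(ii)] If $\Gamma(P)\geq\frac34$, then $\la_1>0.61$.
\end{itemize}
\end{lemma}

\begin{proof}
\begin{itemize}
\item[(i)] We have $[h_x,h_y]=G_3(x\cdot y)$, where $G_3=t^3-\frac3{10}t$. So $\Gamma(P)$ is the squared norm of the function $P^2$ in the Hilbert space with kernel $G_3^2$. For $d=8$,
\begin{align*}
G_3^2&=G_6+\tfrac{27}{80}G_4+\tfrac{81}{1400}G_2+\tfrac{7}{1600},\\
t^6&=G_6+\tfrac{15}{16}G_4+\tfrac{15}{56}G_2+\tfrac1{64},\\
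t^4&=G_4+\tfrac12G_2+\tfrac3{80}.
\end{align*}
Let $A:=\sum_j(x^TP_jx)^2$ and $R_0:=x^TRx-\frac18|x|^2$, so that $|A|^2=(\rho+2\tau)/3$ and $|R_0|^2=\rho-\frac18$. On the sphere, expand $P^2=q_6+q_4+q_2+q_0$ and $A=A_4+A_2+A_0$ into harmonics. The Laplacian satisfies
\[
\nabla^2(P^2)=18A,\qquad\nabla^2A=8x^TRx,
\]
and $\nabla^2(|x|^{2i}q)=2i(2i+2j+6)|x|^{2i-2}q$ for $q\in\Harm(j)$. It follows that
\[
q_4=\tfrac9{16}A_4,\quad q_2=\tfrac3{28}R_0,\quad q_0=\tfrac1{160},\quad A_2=\tfrac13R_0,\quad A_0=\tfrac1{40}.
\]
Applying \eqref{eqn:rkhs} to the three kernels, we obtain
\begin{align*}
\Gamma(P)-|P^2|^2&=\tfrac35|A_4|^2+\tfrac7{45}(\rho-\tfrac18)+\tfrac9{1400},\\
\tfrac13(\rho+2\tau)&=|A_4|^2+\tfrac29(\rho-\tfrac18)+\tfrac1{60}.
\end{align*}
Eliminate $|A_4|^2$ and use Lemma~\ref{lem:tensor}(i).

\item[(ii)] Suppose $\la_1\leq0.61$, and let $r=1-\la_1-\la_2$. If $r\geq0.11$, then the eigenvalues of $R$ are majorized by $(0.61,0.28,0.11)$, so $\rho\leq0.4626$. The first bound of Lemma~\ref{lem:tensor}(iii) gives
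\[
\Gamma(P)\leq\tfrac{13}{126}+\tfrac{25}{18}\rho<0.746 .
\]
If $r\leq0.11$, then the eigenvalues are majorized by $(0.61,0.39-r,r)$, so $\rho\leq0.5242-0.78r+2r^2$. The second bound gives
\[
\Gamma(P)\leq\tfrac{59}{630}+\tfrac{137}{90}\rho-\tfrac15(1-\tfrac92r)^2\leq0.692+0.62r-r^2<0.749 .
\]
In both cases $\Gamma(P)<\frac34$. \qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:peak}
Let $X$ be an almost tight $\al$-packing.
\begin{itemize}
\item[(i)] If $d=8$, then $c^2>0.3$.
\item[(ii)] If $d\geq23$, then $c^2>0.1$.
\end{itemize}
\end{theorem}

\begin{proof}
\begin{itemize}
\item[(i)] Here $b=3$ and $\be=\frac34$. Put $e:=1-3E$. Theorem~\ref{thm:lp}(i) gives $|u|^2\leq e\leq1$. Since $\|x_i\|^2=15$, we can write
\[
p=\sqrt{4\theta/3}\;P+\tfrac1{15}\,u\cdot x,\qquad \theta:=1-\tfrac1{15}|u|^2,
\]
where $P$ is harmonic and $|P|=1$. By \eqref{eqn:Delta},
\[
\Big\|pp^*-\frac{M}{1+E}\Big\|^2=\frac{E}{1+E}.
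\]
The operator $M=\ell_x(k_xk_x^*)$ lies in the span of the operators $k_xk_x^*$, $x\in S^7$. Compressing to $\Harm(3)$ therefore gives $\theta^2(1-\Gamma(P))\leq E/(1+E)$. Hence
\[
1-\Gamma(P)\leq\frac{1-e}{(4-e)(1-e/15)^2}\leq\frac14 .
\]
By Lemma~\ref{lem:gamma}(ii) we have $\la_1>0.61$. Lemma~\ref{lem:tensor}(ii) and $\theta\geq\frac{14}{15}$ now give
\[
c\geq\sqrt{\tfrac43\cdot\tfrac{14}{15}\cdot\tfrac98\,(0.61-\tfrac13)}-\tfrac1{15}>0.55 .
\]

\item[(ii)] Here $\al\leq\frac19$. Let $V$ map $\phi\in\cH$ to the symmetric tensor with entries $\ip{\phi}{x_ix_jx_k}$. Since $t^3=\be K(t)+\al t$, we have $V^*V=\be I+\al\sum_ix_ix_i^*$. Thus $|Vp|^2\geq\be\geq\frac89$, and
\[
\|V\De V^*\|^2=\be^2E+2\al\be\sum_i\|\De x_i\|^2+\al^2\|uu^T-L\|^2,
\]
where $L:=(\ell(x_ix_j))_{i,j}$. By \eqref{eqn:dgs} we have $\ell_x\ell_y(f(x\cdot y))\leq1$, so \eqref{eqn:t4} gives $\|L\|^2\leq b+\frac1d\leq\frac1\al$. Together with Theorem~\ref{thm:lp}(i), this shows that
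\[
\|V\De V^*\|^2\leq2\al\be(1-|u|^2)+(\al|u|^2+\sqrt\al)^2\leq\tfrac{25}{81}.
\]
The last step holds because the middle expression is convex in $|u|^2\in[0,1]$, so that only the endpoints need checking.

The entries of $VMV^*=Vp\otimes Vp-V\De V^*$ are the sixth moments of $\ell$, so this tensor is symmetric in all six indices. Put $P:=Vp/|Vp|$. By Lemma~\ref{lem:tensor}(i), the squared distance from $P\otimes P$ to the symmetric tensors is $\frac9{10}(1-\rho)$. Hence $\frac9{10}(1-\rho)\leq\frac{25}{64}$, and $\la_1\geq\rho\geq\frac{163}{288}$. By Lemma~\ref{lem:tensor}(ii) there is a unit vector $z$ with
\[
\be p(z)+\al\,u\cdot z=(Vp)(z)\geq\sqrt{\tfrac89\cdot\tfrac{67}{288}}>0.45 .
\]
Therefore $c>0.45-\frac19>\frac13$. \qedhere
\end{itemize}
\end{proof}

\section{Inequalities at the peak}\label{sec:local}

In this section we suppose that $s:=1-c^2$ is positive, and we reduce Theorem~\ref{thm:lp} to two inequalities in four real variables.

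Choose coordinates so that $p$ attains its maximum at the last coordinate vector $z$. Write $a:=x_d$ and $k:=k_z$. Define unit vectors $q\perp k$ and $n\perp p$ in $\cH$ by
\[
p=ck+\sqrt s\,q,\qquad n=\sqrt s\,k-cq .
\]
Then $k=cp+\sqrt s\,n$ and $q=\sqrt s\,p-cn$. Besides $s$, our variables are
\[
\om:=1+\ip{n}{\De n},\qquad \eta:=1-\ip{Ma}{k},\qquad \xi:=\ip{Ma}{q}.
\]
Note that $\om=\sum_{x\in X}n(x)^2\geq0$. We abbreviate
\[
\ep:=s\om,\qquad \zeta:=\sqrt{s(1-s)}\;\om,
\]
so that \eqref{eqn:Delta} gives $\ip{Mk}{k}=1-\ep$ and $\ip{Mk}{q}=\zeta$.

The form $q$ vanishes to second order at $z$. This lets us rewrite $kq$ using the derivatives of $k$, on which $M$ agrees with $-\De$, and leads to the first inequality below.

\begin{lemma}\label{lem:local}
With the notation above,
\begin{itemize}
\item[(i)] $\displaystyle b(1-\om)^2+\frac{2}{6b+3}(3b\zeta+\xi)^2+\xi^2+(1-\eta)^2\leq1$;
\item[(ii)] $\displaystyle \Big(1-\frac{2\al}3\Big)\Big((1-\be\ep-\al\eta)^2+(\be\zeta+\al\xi)^2\Big)\leq1-\frac{2\al}3-\be\eta$.
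\end{itemize}
\end{lemma}

\begin{proof}
\begin{itemize}
\item[(i)] In this proof, $i$ and $j$ run from $1$ to $d-1$. Both $p$ and $k$ have a critical point on the sphere at $z$, and $q(z)=\ip qk=0$. Hence
\[
q=aQ+C,
\]
where $Q$ is a quadratic form and $C$ is a cubic form in $x_1,\ldots,x_{d-1}$. Put $C_i:=\frac13\partial C/\partial x_i$, so that $C=\sum_ix_iC_i$. Forms that are even in $a$ are orthogonal to forms that are odd in $a$, so $\|aQ\|^2+\|C\|^2=1$. By \eqref{eqn:ip},
\[
\|aQ\|^2=\be\Big(\frac{|Q|^2}3+\frac{(\tr Q)^2}6\Big),\qquad
\sum_i\|aC_i\|^2=\be\Big(\frac{|C|^2}3+\frac{|\tr C|^2}6\Big).
\]
Therefore
\begin{equation}\label{eqn:QC}
|Q|^2\leq\frac3\be\|aQ\|^2,\qquad\sum_i\|aC_i\|^2\leq\frac13\|C\|^2 .
\end{equation}

Let $\chi_i:=(a^2-\frac\al3)x_i=\frac\be3K'(a)x_i$. Differentiating \eqref{eqn:rep} along the sphere shows that $\chi_i$ is orthogonal to $p$ and $k$, and hence to $n$. The $\chi_i$ are mutually orthogonal. By \eqref{eqn:norms} and $\al(d+2)=3-2\al$, each has squared norm $\kappa:=\be(3-\al)/9$. Define
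\[
g_i:=\sum_jQ_{ij}\chi_j+aC_i,\qquad g_i':=\frac{\al^2}9\sum_jQ_{ij}x_j+\frac\al3\,aC_i .
\]
On the sphere we then have the identity
\[
\Big(\be k+\frac\al3a\Big)q=\Big(a^3-\frac{2\al}3a\Big)(aQ+C)=\sum_i\chi_ig_i-\sum_ix_ig_i' .
\]
Put $\De':=\De-(\om-1)nn^*$, so that $\|\De'\|^2=E-(1-\om)^2$ and $M\chi_i=-\De'\chi_i$. Applying $\ell$ to the identity gives
\[
\frac\al3(3b\zeta+\xi)=-\sum_i\ip{\De'\chi_i}{g_i}-\sum_i\ip{Mx_i}{g_i'}.
\]
Let $F:=\sum_i\|Mx_i\|^2$. By Cauchy--Schwarz,
\begin{equation}\label{eqn:cs}
\frac{\al^2}9(3b\zeta+\xi)^2\leq\Big(\|\De'\|^2+\frac Fb\Big)\Big(\kappa\sum_i\|g_i\|^2+b\sum_i\|g_i'\|^2\Big).
\end{equation}
The last factor equals
\begin{multline*}
\Big(\kappa^2+\frac{\al^4b^2(d+2)}{162}\Big)|Q|^2+\Big(\kappa+\frac{\al^2b}9\Big)\sum_i\|aC_i\|^2\\
=\frac{\be^2(2-\al)}{18}|Q|^2+\frac\be3\sum_i\|aC_i\|^2 ,
\end{multline*}
which is at most $\be(2-\al)/6$ by \eqref{eqn:QC}. Since $\al=1/(b+1)$, inequality \eqref{eqn:cs} yields
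\[
\frac{2}{6b+3}(3b\zeta+\xi)^2\leq bE-b(1-\om)^2+F .
\]
Finally, Theorem~\ref{thm:lp}(i) gives $bE+F\leq1-\|Ma\|^2$, and Bessel's inequality gives $\|Ma\|^2\geq(1-\eta)^2+\xi^2$.

\item[(ii)] Since $a^3=\be k+\al a$, the components of $Ma^3$ along $k$ and $q$ are $1-\be\ep-\al\eta$ and $\be\zeta+\al\xi$. Now apply Theorem~\ref{thm:lp}(ii). \qedhere
\end{itemize}
\end{proof}

\section{Completion to a tight design}\label{sec:completion}

We now show that Lemma~\ref{lem:local} is incompatible with Theorem~\ref{thm:peak}.

\begin{theorem}\label{thm:main}
Let $d=8$ or $d\geq23$. Then every almost tight $\al$-packing in $S^{d-1}$ is contained in a tight one.
\end{theorem}

\begin{proof}
It suffices to prove that $c=1$. For then $p=k_z$, so $K(x\cdot z)=0$ for every $x\in X$. This means that $(x\cdot z)^2\in\{0,\al\}$, and $X\cup\{z\}$ is a tight $\al$-packing. So assume that $s=1-c^2>0$.

Suppose first that $d\geq23$. Then $b\geq8$, and $s<0.9$ by Theorem~\ref{thm:peak}. Lemma~\ref{lem:local}(i) shows that $\eta\geq0$. Part (ii) then gives $\be\eta\leq2(\be\ep+\al\eta)$, so that $\eta\leq\frac83\ep$. Minimizing over $\xi$, we find
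\[
\frac{2}{6b+3}(3b\zeta+\xi)^2+\xi^2\geq\frac{18b^2}{6b+5}\zeta^2\geq2b\zeta^2 .
\]
Hence part (i) implies
\begin{equation}\label{eqn:large}
(1-\om)^2+2s(1-s)\om^2\leq\frac{2\eta-\eta^2}b\leq\min\Big\{\frac18,\ \frac23s\om\Big\}.
\end{equation}
The left side is at least $2s(1-s)/(1+2s(1-s))$. So the first bound in \eqref{eqn:large} gives $s(1-s)\leq\frac1{14}$, and therefore $s<0.1$. It also gives $\om>0.6$. But then $2s(1-s)\om^2>s\om$, contradicting the second bound.

Now suppose that $d=8$, so that $s<0.7$ by Theorem~\ref{thm:peak}. The inequalities of Lemma~\ref{lem:local} become
\begin{align}
3(1-\om)^2+\tfrac2{21}(9\zeta+\xi)^2+\xi^2+\eta^2-2\eta&\leq0,\label{eqn:A}\\
\tfrac58(3\ep+\eta)^2+\tfrac58(3\zeta+\xi)^2+4\eta-15\ep&\leq0.\label{eqn:B}
\end{align}
Add $\nu>0$ times \eqref{eqn:A} to \eqref{eqn:B}, and minimize over $\xi$ and $\eta$. The result is
\begin{equation}\label{eqn:comb}
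3\nu(1-\om)^2+c_0\zeta^2+c_1\ep^2-c_2\ep-c_3\leq0,
\end{equation}
where
\begin{align*}
c_0&=\frac{45}8+\frac{54\nu}7-\frac{(15/8+6\nu/7)^2}{5/8+23\nu/21},& c_1&=\frac{45\nu}{8\nu+5},\\
c_2&=15-\frac{30(\nu-2)}{8\nu+5},& c_3&=\frac{8(\nu-2)^2}{8\nu+5}.
\end{align*}
As $\ep\geq0$, inequality \eqref{eqn:comb} remains true if we round $c_0,c_1$ down and $c_2,c_3$ up. Its left side is the quadratic polynomial
\[
\big(3\nu+c_0s(1-s)+c_1s^2\big)\om^2-(6\nu+c_2s)\om+(3\nu-c_3)
\]
in $\om$, with positive leading coefficient. So its discriminant must be nonnegative. For three values of $\nu$, the rounded constants and the resulting discriminants are as follows.
\[
\begin{array}{c|cccc|l}
\nu&c_0&c_1&c_2&c_3&\text{discriminant}\\ \hline
2&16&4&15&0&513s^2-24s\\
3&23&4&14&0.3&857.2s^2-296.4s+10.8\\
21&150.9&5.4&11.71&16.7&27083.7241s^2-24995.76s+4208.4
\end{array}
\]
The first discriminant is negative for $0<s\leq0.045$. The second is less than $-0.8$ at $s=0.045$ and at $s=0.3$. The third is less than $-17$ at $s=0.3$ and at $s=0.7$. By convexity, one of the three is negative for each $s\in(0,0.7]$. This contradiction completes the proof.
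\end{proof}

\section{Optimal packings}\label{sec:optimal}

By a theorem of Bannai and Damerell~\cite{bd}, a tight projective $3$-design in $\re^d$ with $d\geq3$ can exist only if $(d+4)/3$ is a perfect square. This forces $d=8$ or $d\geq23$, so Theorem~\ref{thm:main} covers every such design.

\begin{corollary}\label{cor:optimal}
Let $d\geq3$.
\begin{itemize}
\item[(i)] If $\re^d$ contains a tight projective $3$-design, then
\[
\mu(d,D-1)=\mu(d,D)=\sqrt{\frac3{d+4}},
\]
and the optimal packings of $D-1$ lines are exactly the tight designs with one line deleted.
\item[(ii)] If $d\geq23$ and $\re^d$ contains no tight projective $3$-design, then every $\al$-packing has at most $D-2$ points.
\end{itemize}
\end{corollary}

\begin{proof}
Part (ii) is immediate from Theorem~\ref{thm:main}. For (i), a tight design with one line deleted has coherence at most $\sqrt\al$. By Theorem~\ref{thm:main}, every set of $D-1$ lines with coherence at most $\sqrt\al$ arises in this way, so its squared inner products lie in $\{0,\al\}$. They are not all zero, because $D-1>d$.
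\end{proof}

\begin{example}{\bf(The $E_8$ root system)}
If $X$ is a tight $\frac14$-packing in $S^7$, then $X\cup-X$ has $240$ points and inner products at most $\frac12$. Bannai and Sloane~\cite{bs} showed that such a set is isometric to the normalized $E_8$ root system, and the Weyl group is transitive on roots. Hence $\mu(8,119)=\frac12$, and the optimal packing is unique up to isometry. Equivalently, every antipodal kissing configuration of at least $238$ balls in $\re^8$ is part of the $E_8$ kissing configuration.
\end{example}

\begin{example}{\bf($2300$ lines in $\re^{23}$)}
There is a unique set of $4600$ points in $S^{22}$ with inner products at most $\frac13$~\cite{bs,ck}. It is antipodal, and the Conway group $Co_2$ is transitive on its $2300$ lines. Hence $\mu(23,2299)=\frac13$, and again the optimal packing is unique up to isometry.
\end{example}

\begin{remark}
Our proof uses the two-sided bound $(x\cdot y)^2\leq\al$, so it does not decide whether $239$ roots of $E_8$ are optimal among all spherical codes. It also uses the fact that $f$ has degree four, which is what allows $f(z\cdot x)$ to appear on the diagonal of the weight in Theorem~\ref{thm:lp}(ii). For this reason it does not apply to the $98280$ lines of the Leech lattice. We have not treated complex or quaternionic designs, or the deletion of more than one line.
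\end{remark}

\end{document}
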